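\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Periodic homotopy groups of simply connected complexes are not computable}
\author{Claude}
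\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homotopy groups of a simply connected finite complex and the homology of its loop space can be computed by the methods of effective homology. We show that their periodic counterparts cannot be computed by any method. For every prime $p$ and every height $n\ge1$, no algorithm decides whether the $v_n$-periodic homotopy groups of a finite simplicial complex vanish, or whether its loop space has trivial Morava $K$-theory $K(n)$. This remains true for complexes of bounded dimension and of any prescribed connectivity. In particular, the complex $K$-theory of loop spaces is not computable, and the convergence of the Eilenberg--Moore spectral sequence in Morava $K$-theory is undecidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Computational homotopy theory rests on a contrast. The fundamental group of a finite complex is not computable, but once it is known to be trivial the higher homotopy groups are, as Brown proved in~\cite{Brown}. The effective homology method of Sergeraert and Rubio~\cite{Ser94,RS02} extends this to the homology of iterated loop spaces and of total spaces of fibrations, and in a fixed degree the homotopy groups can even be found in polynomial time~\cite{CKMVW1}. Guidolin and Romero~\cite{GR} used effective homology to compute the higher Leray--Serre spectral sequences that Matschke~\cite{Mat} attaches to a tower of fibrations. They proposed the Adams--Novikov and Eilenberg--Moore spectral systems as the next objects to be treated.

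That proposal leads to the periodic invariants around which modern calculations are organized. At a prime $p$, the homotopy groups of a space $X$ are sorted by a \emph{height} $n\ge0$ into families, the \emph{$v_n$-periodic homotopy groups} $v_n^{-1}\pi_*X$. The corresponding homology theories are the Morava $K$-theories $K(n)$. Height $0$ is rational homotopy theory, where the groups are computable, and height $1$ is governed by complex $K$-theory. For $n\ge1$ and $X$ a simply connected finite complex, each group $v_n^{-1}\pi_iX$ is the colimit of a sequence of finite groups, and all terms and maps of the sequence are computable. It is natural to ask whether the colimit is computable too.

In this work we prove that it is not, at any prime and any positive height. Our main result (Theorem~\ref{thm:main}) turns an instance of an unsolvable word problem into a highly connected finite complex $X$ of bounded dimension. If the two words are equal, then $v_n^{-1}\pi_*X=0$ and $\widetilde{K(n)}_*(\Omega X)=0$. If they are different, both invariants are infinitely generated. Hence \emph{no algorithm can decide whether the $v_n$-periodic homotopy groups of a simply connected finite complex vanish, or whether its loop space has trivial $K(n)$-homology}. Several other problems are undecidable as a consequence (Corollaries~\ref{cor:list}, \ref{cor:K} and~\ref{cor:manifolds}). They include the vanishing of the complex $K$-theory of a loop space, the convergence of the $K(n)$-based Eilenberg--Moore spectral sequence, and the question whether the collapse map from a closed manifold to a sphere is a $v_n$-periodic equivalence. We also construct one finite complex in whose homotopy groups the orders of $v_n$-torsion admit no computable bound (Theorem~\ref{thm:word}). These results do not concern a single page of a spectral sequence in a bounded range. They show that access to all such pages does not suffice to pass to the periodic limit.

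The closest undecidability results we know for simply connected spaces come from Hilbert's tenth problem. Anick~\cite{Anick} showed that the equality of two loop space Poincar\'e series is undecidable, and \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner~\cite{CKMVW2} showed that the extendability of maps is undecidable. To our knowledge no such result was known for periodic homotopy groups. Our source of undecidability is different. Whitehead products raise degrees, so the Lie algebras of ordinary homotopy theory are graded and have solvable word problem. Inverting $v_n$ removes this constraint and allows relations such as $x=[y,z]$ among elements of the same degree. This point of view is suggested by Heuts' description of $v_n$-periodic spaces as Lie algebras~\cite{Heuts}, although we do not use that theorem. A precursor on the topological side is the discovery by Langsetmo and Stanley~\cite{LS} that a $K$-theory equivalence need not be a $v_1$-periodic equivalence.

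The plan of the proof, which passes from a word problem to a triviality problem, is that of Adian and Rabin~\cite{Adian,Rabin}; for Lie algebras, unsolvable problems go back to Bokut'~\cite{Bokut}. The new difficulty is that killing the generators of a presentation does not kill the space, because the cells of the relations survive. In Novikov's theorem on sphere recognition~\cite{VKF} they are removed with the Hurewicz theorem, which is not available after inverting $v_n$. We remove them instead by placing the space in a fibration over a sphere whose monodromy acts invertibly on all cells. This is a topological form of Cartan's formula, by which an inner derivation acts trivially on homology.

The paper is organized as follows. Section~\ref{sec:prelim} collects the known results we use. In Section~\ref{sec:lie} we give one periodic homotopy group the structure of a Lie ring, and we explain how to build spaces from presentations and how to detect elements by representations. Section~\ref{sec:word} encodes the word problem. The fibration over a sphere is constructed in Section~\ref{sec:fibration}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:consequences} derives its consequences, and the last section contains conclusions and open questions.

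\section{Preliminaries}
\label{sec:prelim}

In this section we recall periodic homotopy groups, nullification functors, Samelson products and the word problem. We fix once and for all a prime $p$, a height $n\ge1$ and a connectivity $c\ge1$. Spaces are pointed and have the homotopy type of CW complexes. Pushouts and cofibers are taken in the homotopical sense, and $A^\vee$ denotes the Spanier--Whitehead dual of a finite spectrum $A$.

\subsection{Periodic homotopy groups}

Let $K(i)$ be the Morava $K$-theories at $p$, where $K(0)$ is rational homology. We fix an $A_\infty$ structure on $K(n)$ (see~\cite{Ang}). Since $K(n)_*=\F_p[v_n^{\pm1}]$ is a graded field, every $K(n)$-module is a sum of suspensions of $K(n)$. Homotopy classes of module maps are the $K(n)_*$-linear maps of homotopy groups.

\begin{definition}
A finite complex or spectrum $V$ whose reduced homology is $p$-power torsion has \emph{type at least $n$} if $\widetilde{K(i)}_*V=0$ for $i<n$. It has \emph{type $n$} if moreover $\widetilde{K(n)}_*V\ne0$. A map $v:\Sigma^kV\to V$ is a \emph{$v_n$ self-map} if it induces an isomorphism in $K(n)$-homology and a nilpotent map in $K(i)$-homology for $i\ne n$.
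\end{definition}

\begin{theorem}[Hopkins--Smith, \cite{HS}]
\label{thm:HS}
A finite spectrum of type $n$ has a self-map that induces multiplication by a positive power of $v_n$ in $K(n)$-homology, and zero in $K(i)$-homology for $i\ne n$.
\end{theorem}

\begin{theorem}[Burklund, \cite{Bur}]
\label{thm:Bur}
There is a finite spectrum of type $n$ with an $E_2$-ring structure. In particular its multiplication is associative, commutative and unital up to homotopy.
\end{theorem}

\begin{definition}
Let $V$ be a finite suspension of type $n$ with a $v_n$ self-map $v$ of degree $k$. The \emph{$v_n$-periodic homotopy groups} of a space $X$ are
\[ v^{-1}\pi_i(X;V)=\colim_j\,[\Sigma^{i+jk}V,X], \]
where the maps of the sequence are given by precomposition with $v$.
\end{definition}

These are the homotopy groups of $V^\vee\wedge\Phi X$, where $\Phi$ is the Bousfield--Kuhn functor~\cite{Bou01,Kuhn}. By the thick subcategory theorem~\cite{HS}, three properties do not depend on the choice of $(V,v)$: that all the groups vanish, that all of them are finite, and that a map induces isomorphisms on all of them. When only these properties matter we write $v_n^{-1}\pi_*X$.

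\subsection{Nullification}

Let $W$ be a connected finite complex. A space $N$ is \emph{$W$-null} if $\Map_*(W,N)$ is contractible. A map is a \emph{$W$-equivalence} if it induces an equivalence on $\Map_*(-,N)$ for every $W$-null $N$. Every space has a $W$-equivalence $X\to P_WX$ to a $W$-null space, built by coning off suspensions of $W$. We call $X$ \emph{$W$-trivial} if $P_WX$ is contractible.

The class of $W$-equivalences is closed under homotopy colimits, and in particular under cobase change. Suspensions of $W$ are $W$-trivial, and attaching a cone on a $W$-trivial space is a $W$-equivalence. If $W$ is acyclic for a homology theory, then $W$-equivalences are isomorphisms for that theory. We refer to~\cite{DF} for these elementary facts.

\begin{theorem}[Bousfield, \cite{Bou94}; see also \cite{Bou01,Heuts}]
\label{thm:Bou}
Let $W=\Sigma W'$, where $W'$ is a connected finite complex of type $n+1$.
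\begin{enumerate}
\item[(i)] For every space $X$ one has $\Omega P_WX\simeq P_{W'}\Omega X$.
\item[(ii)] The map $X\to P_WX$ induces isomorphisms on $v_n$-periodic homotopy groups.
\item[(iii)] A finite suspension of type at least $n+1$ which is at least as highly connected as $W$ is $W$-trivial.
\end{enumerate}
\end{theorem}

\subsection{Samelson products}
\label{sec:samelson}

Let $G$ be a loop space and let $A,B$ be suspensions. The commutator of $G$ induces the \emph{Samelson product} $[A,G]\times[B,G]\to[A\wedge B,G]$, natural for loop maps of $G$ and for arbitrary maps of $A$ and $B$. It is biadditive. It is antisymmetric and satisfies the Jacobi identity, up to the evident permutations of smash factors. It vanishes if $G$ is a double loop space. For $G=\Omega X$ its adjoint is the Whitehead product $\Sigma A\wedge B\to X$, which becomes null after one suspension. See~\cite{Ark} and~\cite[Ch.~X]{Whi}.

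\subsection{The word problem}

\begin{theorem}[Markov, Post, \cite{Markov,Post}]
\label{thm:Post}
There is a finitely presented monoid
\[ \cM=\langle x_1,\dots,x_h\mid u_\nu=u'_\nu,\ 1\le\nu\le\nu_0\rangle \]
for which no algorithm decides whether two words represent the same element.
\end{theorem}

We fix such a monoid, which is necessarily infinite. We write $[u]\in\cM$ for the element represented by a word $u$.

\section{A Lie ring of periodic homotopy classes}
\label{sec:lie}

The goal of this section is to set up a dictionary between presentations of Lie rings and finite complexes. By a \emph{Lie ring} we mean an abelian group with a biadditive, antisymmetric bracket satisfying the Jacobi identity.

\subsection{The coefficients}

\begin{lemma}
\label{lem:R}
There is a finite spectrum $R$ of type $n$, with a homotopy associative, commutative and unital multiplication, and with the following data:
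\begin{enumerate}
\item[(i)] a power $m$ of $p$ such that $m=0$ in $\pi_0R$;
\item[(ii)] an element $\omega\in\pi_0R$ such that $1+\omega+\omega^2=0$;
\item[(iii)] a map $\tau:R\to S^0$ which is surjective in $K(n)$-homology;
\item[(iv)] an element $v\in\pi_kR$, with $k>0$ even, such that multiplication by $v$ is a $v_n$ self-map.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0$ be as in Theorem~\ref{thm:Bur}. Its dual is a module over it, so $R_1=R_0\vee R_0^\vee$ is a homotopy commutative and associative ring spectrum in which the second summand has square zero. Let $R=R_1\vee R_1\omega$, with the multiplication determined by $\omega^2=-1-\omega$. Then $R$ has type $n$ and (ii) holds. Its homotopy groups are finite $p$-groups, which gives (i).

The unit $S^0\to R_0$ is injective in $K(n)$-homology, because $K(n)_*R_0$ is a nonzero ring. Its dual $R_0^\vee\to S^0$ is therefore surjective. Composing with the projection $R\to R_0^\vee$ gives $\tau$.

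Finally, let $v$ be the image of the unit under a self-map of $R$ as in Theorem~\ref{thm:HS}. Its degree is a multiple of $2p^n-2$. Its Hurewicz image is a power of $v_n$ in the ring $K(n)_*R$, and zero in $K(i)_*R$ for $i\ne n$. This proves (iv).
\end{proof}

We replace $v$ by a power, so that $k$ is very large compared with $c$ and with the absolute values of the dimensions of the cells of $R$. By the Freudenthal suspension theorem, $\Sigma^{2k}R^\vee$ is then the suspension spectrum of a finite $c$-connected double suspension $V_2$. For $j\ge2$ we put $V_j=\Sigma^{(j-2)k}V_2$, a space whose suspension spectrum is $\Sigma^{jk}R^\vee$. The duals of the multiplications by $\omega$ and by $v$, of the product of $R$, and of $\tau$ desuspend uniquely to maps
\[ \omega:V_j\to V_j,\quad v:V_{j+1}\to V_j,\quad \Delta:V_{i+j}\to V_i\wedge V_j,\quad \sigma:S^{2k}\to V_2 . \]

The ring axioms of $R$ hold for these maps already at the level of spaces. Indeed, each axiom compares two maps from a complex of dimension at most about $(t+1)k$ to a complex of connectivity about $tk$, for some $t\ge2$, and this is in the stable range. Thus $\Delta$ is coassociative and cocommutative, and it is compatible with $\omega$ and $v$ in each factor. The maps for different indices are suspensions of one another. No signs occur, because $k$ is even.

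\begin{definition}
From now on, $W$ denotes the cofiber of $v:V_3\to V_2$.
\end{definition}

The map $v$ desuspends once more, so $W=\Sigma W'$ with $W'$ of type $n+1$, and Theorem~\ref{thm:Bou} applies. The space $\Sigma V_j$ is the cofiber of a map $\Sigma^{(j-2)k}W\to\Sigma V_{j+1}$. Consequently
\begin{equation}
\label{eq:vW}
v:\Sigma V_{j+1}\to\Sigma V_j\quad\text{is a $W$-equivalence for all } j\ge2 .
\end{equation}

\begin{definition}
For a space $X$ and $j\ge2$ we put
\[ L_j(X)=[V_j,\Omega X]=[\Sigma V_j,X],\qquad \cL(X)=\colim_j L_j(X)=v^{-1}\pi_1(X;V_2). \]
The \emph{bracket} $L_i(X)\times L_j(X)\to L_{i+j}(X)$ is the Samelson product precomposed with $\Delta$.
\end{definition}

By Section~\ref{sec:samelson} and the properties of $\Delta$, the sum $\bigoplus_jL_j(X)$ is a Lie ring. It is a module over $(\Z/m)[\omega,v]$, and the bracket is bilinear over this ring. Therefore $\cL(X)$ is a Lie ring, natural in $X$. By~(\ref{eq:vW}), if $X$ is $W$-null then each map $L_j(X)\to\cL(X)$ is bijective.

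\subsection{Generators and relations}

We call an element of $L_2(X)$ a \emph{generator}. Let $r$ be a Lie polynomial with integer coefficients in some generators, and let $t$ be the greatest length of its monomials. A monomial of length $s$ lies in $L_{2s}(X)$. Multiplying it by $v^{2(t-s)}$ and summing over the monomials, we obtain a class $\hat r\in L_{2t}(X)$ that represents the value of $r$ in $\cL(X)$.

\begin{definition}
\label{def:ops}
We consider three operations on a space $X$.
\begin{itemize}
\item To \emph{adjoin a generator} is to form $X\vee\Sigma V_2$.
\item To \emph{impose the relation $r=0$} is to form the cofiber $X/r$ of $\hat r:\Sigma V_{2t}\to X$.
\item To \emph{name $r$} is to form the pushout of
\[ X\xleftarrow{\ \hat r\ }\Sigma V_{2t}\xrightarrow{\ v^{2t-2}\ }\Sigma V_2 . \]
The pushout has a new generator, which equals $r$ in $\cL$.
\end{itemize}
\end{definition}

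All three operations preserve finite $c$-connected complexes. By~(\ref{eq:vW}), naming an element is a $W$-equivalence.

\begin{lemma}
\label{lem:relation}
Up to equivalence under $X$, the space $P_W(X/r)$ depends only on the map $X\to P_WX$ and on the value of $r$ in $\cL(P_WX)$.
\end{lemma}

\begin{proof}
The map $X/r\to(P_WX)/r$ is a $W$-equivalence, so we may assume that $X$ is $W$-null. By~(\ref{eq:vW}), the map from the cofiber of $v^e\hat r$ to the cofiber of $\hat r$ is a $W$-equivalence for every $e$. If $r$ and $r'$ have the same value in $\cL(X)$, then $v^e\hat r$ and $v^{e'}\hat r'$ are homotopic for suitable $e$ and $e'$. Their cofibers are then equivalent under $X$.
\end{proof}

\subsection{Representations}

For $K(n)$-modules $E$ and $E'$, let $F(E,E')$ be the spectrum of module maps and put
\[ \cR(E,E')=\pi_0\bigl(R\wedge F(E,E')\bigr),\qquad \cR(E)=\cR(E,E). \]
Composition and the product of $R$ make these groups into an additive category, which receives a functor from the homotopy category of $K(n)$-modules. In particular $\cR(E)$ is an associative ring, and we regard it as a Lie ring under the commutator. The ring $\cR(K(n))\cong K(n)_0R$ is nonzero. Let $\Aut(E)$ be the space of self-equivalences of the module $E$.

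\begin{proposition}
\label{prop:BAut}
All the maps $L_j(B\Aut E)\to\cL(B\Aut E)$ are bijective, and there is an isomorphism of Lie rings $\cL(B\Aut E)\cong\cR(E)$.
\end{proposition}

\begin{proof}
Put $\cE=F(E,E)$. Since $V_j$ is connected, subtracting the identity gives a bijection
\[ L_j(B\Aut E)=[V_j,\Aut E]\cong\pi_{jk}(R\wedge\cE), \]
which is additive because $V_j$ is a suspension. On the right, $v$ acts as multiplication by the central element $v\wedge1$. The spectrum $\cE$ is a product of suspensions of $E$, so it admits a $K(n)$-module structure, and $v\wedge1$ is invertible. Dividing by $v^j$ identifies every $L_j$, and their colimit, with $\cR(E)$.

To compute the bracket, take $1+\xi:V_i\to\Aut E$ and $1+\eta:V_j\to\Aut E$. We work in the ring of stable maps $(V_i\times V_j)_+\to\cE$. The reduced diagonal of a suspension is null, so any product with two factors $\xi$ or two factors $\eta$ vanishes. The group commutator is therefore
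\[ (1+\xi)(1+\eta)(1-\xi)(1-\eta)=1+\xi\eta-\eta\xi . \]
After precomposition with $\Delta$, the term $\xi\eta-\eta\xi$ becomes the commutator in $\pi_*(R\wedge\cE)$.
\end{proof}

A \emph{local system} on a connected space $X$ is a $K(n)$-module $E$ with a map $X\to B\Aut E$. It determines a homomorphism of Lie rings
\[ \theta_E:\cL(X)\longrightarrow\cR(E). \]
A map $f:E\to E'$ of local systems satisfies $\theta_{E'}(x)f=f\theta_E(x)$. Proposition~\ref{prop:BAut} has the following immediate consequence.

\begin{corollary}
\label{cor:extend}
A local system $E$ on $X$ extends over an adjoined generator, with any prescribed value in $\cR(E)$. It extends over $X/r$ whenever $\theta_E(r)=0$, and it extends over the space obtained by naming any element.
\end{corollary}

\begin{definition}
A local system $E$ \emph{detects} $x\in\cL(X)$ if there are module maps $\iota:K(n)\to E$ and $\pi:E\to K(n)$ such that $\pi\,\theta_E(x)\,\iota=1$ in $\cR(K(n))$.
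\end{definition}

If $E$ detects $x$, then $\theta_E(x)\ne0$. Suppose that $f:E\to E'$ is a map of local systems and that $\rho f=1$ for some module map $\rho$. Then $E'$ detects everything that $E$ detects, by means of $f\iota$ and $\pi\rho$.

\begin{lemma}
\label{lem:infinite}
If the image of $\theta_E$ is infinite, then $K(n)_*(\Omega X)$ is infinite dimensional.
\end{lemma}

\begin{proof}
Subtracting the identity from the action gives a map $\Sigma^\infty\Omega X\to\cE$. It extends to $K(n)\wedge\Omega X$, because $\cE$ admits a $K(n)$-module structure. Since $v$ acts invertibly on $\pi_*(R\wedge K(n)\wedge\Omega X)$, the map $\theta_E$ factors through $\pi_0(R\wedge K(n)\wedge\Omega X)$. This group is finite if $K(n)_*(\Omega X)$ is finite dimensional.
\end{proof}

\begin{remark}
The simplest example of the phenomenon we exploit has six generators $e_{ij}$, with $i\ne j$ in $\{1,2,3\}$, and six relations $e_{ij}=[e_{il},e_{lj}]$, where $l$ is the third index. Brackets vanish stably, so the resulting complex is $K(n)$-acyclic. The matrix units define a local system with fiber $K(n)^3$, so its periodic homotopy groups are not zero.
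\end{remark}

\section{The word problem in periodic homotopy}
\label{sec:word}

We now encode the monoid $\cM$ by the classical device of letting it act on itself from both sides. The presentation is arranged to satisfy a homogeneity condition that will be needed in Section~\ref{sec:fibration}.

Consider generators $a_0,\dots,a_h$, $b_0,\dots,b_h$ and $q$. For $1\le i\le h$ define the operators
\[ A_i=\ad(a_i)\ad(a_0)^{m-1},\qquad B_i=\ad(b_i)\ad(b_0)^{m-1}, \]
where $\ad(a)=[a,-]$ and $m$ is as in Lemma~\ref{lem:R}. For a word $u=x_{i_1}\cdots x_{i_s}$ we put $\langle u\rangle=A_{i_1}\cdots A_{i_s}q$.

\begin{definition}
\label{def:Y}
Let $Y$ be the finite complex obtained from a point by adjoining these generators and imposing the relations
\begin{align}
[a_i,b_j]&=0 &&(0\le i,j\le h),\label{eq:r1}\\
A_iq-B_iq&=0 &&(1\le i\le h),\label{eq:r2}\\
\langle u_\nu\rangle-\langle u'_\nu\rangle&=0 &&(1\le\nu\le\nu_0).\label{eq:r3}
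\end{align}
\end{definition}

\begin{proposition}
\label{prop:Y}
\begin{enumerate}
\item[(i)] If $[u]=[u']$, then $\langle u\rangle=\langle u'\rangle$ in $\cL(Y)$.
\item[(ii)] There is a local system on $Y$, with countable homotopy groups, which detects $\langle u\rangle-\langle u'\rangle$ for all words with $[u]\ne[u']$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~(\ref{eq:r1}) and the Jacobi identity, every $A_i$ commutes with every $B_j$ on $\cL(Y)$. Using~(\ref{eq:r2}) we obtain
\[ A_i\langle u\rangle=\langle x_iu\rangle,\qquad B_i\langle u\rangle=\langle ux_i\rangle . \]
Hence the condition $\langle u\rangle=\langle u'\rangle$ defines a congruence on the free monoid. By~(\ref{eq:r3}), this congruence contains the defining relations of $\cM$.

(ii) Let $H=\F_p[\cM]\oplus\F_pe$, and put $x_0=1$. Let $a_i$ and $b_i$ act on $\F_p[\cM]$ as left and right multiplication by $x_i$ respectively, and as zero on $e$. For $s\in\F_p[\cM]$, let $q_s$ be the endomorphism of $H$ that sends $e$ to $s$ and vanishes on $\F_p[\cM]$. Let $q$ act as $q_1$. Then
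\[ [a_i,q_s]=q_{x_is},\qquad [b_i,q_s]=q_{sx_i}. \]
It follows that $\langle u\rangle$ acts as $q_{[u]}$ and that (\ref{eq:r1})--(\ref{eq:r3}) hold in $\End(H)$.

Let $E$ be the sum of copies of $K(n)$ indexed by the basis $\cM\sqcup\{e\}$ of $H$. There is a ring homomorphism $\End(H)\to\cR(E)$, so Corollary~\ref{cor:extend} makes $E$ a local system on $Y$. The element $\langle u\rangle-\langle u'\rangle$ acts as $q_{[u]-[u']}$. If $[u]\ne[u']$, it is detected by the inclusion of the summand $e$ and the projection onto the summand $[u]$.
\end{proof}

This already gives a first undecidability result, for a single space. The groups $L_j(Y)$ are finite, since $Y$ is simply connected and rationally acyclic. Let $t(j)$ be the least integer such that $v^{t(j)}$ annihilates every element of $L_j(Y)$ that is annihilated by some power of $v$.

\begin{theorem}
\label{thm:word}
No algorithm decides whether a given map $\Sigma V_j\to Y$ becomes null after precomposition with a power of $v$. The function $t(j)$ is not bounded by any computable function.
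\end{theorem}

\begin{proof}
The class of $\langle u\rangle-\langle u'\rangle$ in $L_j(Y)$ is built from finitely many fixed maps by suspensions, compositions, sums and Whitehead products. These constructions can be carried out on triangulations, so a simplicial representative can be computed from $u$ and $u'$. By Proposition~\ref{prop:Y}, the class vanishes in $\cL(Y)$ if and only if $[u]=[u']$. This proves the first claim.

It is decidable whether a simplicial map from a finite complex to $Y$ is null-homotopic~\cite{Brown,FV}. A computable bound for $t(j)$ would thus contradict the first claim.
\end{proof}

\section{A fibration over a sphere}
\label{sec:fibration}

In this section we enlarge $Y$ to a complex that still detects the word problem, but that becomes $W$-trivial when a single generator is killed. We write $T=S^{2k}$, so that $T\wedge V_j=V_{j+2}$.

\begin{definition}
A \emph{twist} of a space $A$ is a map $\mu:T_+\wedge A\to A$ that restricts to the identity over the base point of $T$. We denote by $C(A)$ the pushout of
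\[ A\xleftarrow{\ \mu\ }T_+\wedge A\xrightarrow{\ \mathrm{pr}\ }A . \]
\end{definition}

There is a splitting $T_+\wedge\Sigma V_j\simeq\Sigma V_j\vee\Sigma V_{j+2}$. The first summand lies over the base point of $T$, and $\mathrm{pr}$ collapses the second one. Hence
\begin{equation}
\label{eq:split}
[T_+\wedge\Sigma V_j,A]=L_j(A)\oplus L_{j+2}(A).
\end{equation}
Given a twist of $A$ and $x\in L_j(A)$, the class of $\mu\circ(1\wedge x)$ has the form $(x,\delta x)$. This defines a map $\delta:L_j(A)\to L_{j+2}(A)$.

\begin{lemma}
\label{lem:derivation}
The map $\delta$ is additive, commutes with $v$, and satisfies $\delta[x,y]=[\delta x,y]+[x,\delta y]$.
\end{lemma}

\begin{proof}
Let $G=\Omega A$, and let $G^T$ be the space of unpointed maps $T\to G$. It is a loop space, and~(\ref{eq:split}) is the group $[V_j,G^T]$. The first summand comes from the constant maps $G\to G^T$ and the second one from $\Omega^{2k}G\to G^T$. Commutators in $G^T$ are formed pointwise, and Samelson products vanish in $\Omega^{2k}G$. By biadditivity, the bracket is therefore
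\[ [(x,x'),(y,y')]=\bigl([x,y],\ [x',y]+[x,y']\bigr). \]
No sign appears, since $T$ has even dimension. The twist defines a loop map $G\to G^T$ that induces $x\mapsto(x,\delta x)$. A loop map preserves sums, brackets and precomposition with $v$, which gives the three claims.
\end{proof}

We assign to the generators of $Y$ the following \emph{weights} in $(\Z/m)[\omega]$:
\[ \lambda(a_i)=1,\qquad \lambda(b_i)=\omega,\qquad \lambda(q)=1 . \]
The weight of a Lie monomial is the sum of the weights of its letters. The operators $A_i$ and $B_i$ add $m$ and $m\omega$ to the weight, and both are zero. Each relation $r$ of $Y$ is therefore homogeneous. Its weight $\lambda(r)$ is $1+\omega=-\omega^2$ for~(\ref{eq:r1}), and $1$ for~(\ref{eq:r2}) and~(\ref{eq:r3}). Since $\omega^3=1$, \emph{all generators and all relations have invertible weight}.

\begin{proposition}
\label{prop:twist}
The space $Y$ has a twist for which $C(Y)$ is $W$-trivial.
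\end{proposition}

\begin{proof}
By definition, $Y$ is the cofiber of a map
\[ \rho=(\hat r)_r:Q=\bigvee_r\Sigma V_{j(r)}\longrightarrow F=\bigvee_g\Sigma V_2, \]
where $g$ runs over the generators and $r$ over the relations. On a summand $\Sigma V_j$ of $F$ or $Q$ of weight $\lambda$, consider the twist whose components in~(\ref{eq:split}) are $(1,\lambda v^2)$. This defines twists $\mu_F$ and $\mu_Q$.

In $F$ we have $\delta g=\lambda(g)v^2g$ for each generator $g$. By Lemma~\ref{lem:derivation} and the homogeneity of the relations,
\[ \delta\hat r=\lambda(r)v^2\hat r . \]
This says that $\mu_F\circ(1\wedge\rho)$ and $\rho\circ\mu_Q$ have the same components in~(\ref{eq:split}). They agree on the wedge summand $Q$ of $T_+\wedge Q$, so they are homotopic relative to it. Such a homotopy induces a twist of the cofiber $Y$. Since pushouts commute with cofibers, we obtain a cofiber sequence
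\[ C(Q)\longrightarrow C(F)\longrightarrow C(Y). \]

For a single summand, $\mathrm{pr}$ collapses $\Sigma V_{j+2}$, so $C(\Sigma V_j)$ is the cofiber of $\lambda v^2:\Sigma V_{j+2}\to\Sigma V_j$. Here $\lambda$ is a homotopy equivalence, and $v^2$ is a $W$-equivalence by~(\ref{eq:vW}). Thus $C(Q)$ and $C(F)$ are $W$-trivial, and so is $C(Y)$.
\end{proof}

\begin{proposition}
\label{prop:Z}
There are a finite $c$-connected complex $Z$, a map $Y\to Z$ and a generator $d\in L_2(Z)$ with the following properties.
\begin{enumerate}
\item[(i)] The space $Z/d$ is $W$-trivial.
\item[(ii)] There is a local system on $Z$, with countable homotopy groups, which detects $\langle u\rangle-\langle u'\rangle$ for all words with $[u]\ne[u']$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the twist of Proposition~\ref{prop:twist} as a map $\mu:T\times Y\to Y$, and let $Z_0$ be the pushout of $\mu$ and the projection $T\times Y\to Y$. Since $T$ is connected, every $\mu(t,-)$ is a homotopy equivalence. Hence $Z_0$ is the total space of the fibration
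\[ Y\xrightarrow{\ i\ }Z_0\longrightarrow S^{2k+1} \]
with clutching function $\mu$. The base point of $Y$ gives a section $s$, whose cofiber is $C(Y)$. Define $Z$ as the pushout of
\[ Z_0\xleftarrow{\ s\ }S^{2k+1}\xrightarrow{\ \Sigma\sigma\ }\Sigma V_2, \]
and let $d$ be the class of $\Sigma V_2\to Z$. Then $Z/d\simeq C(Y)$, which proves (i).

For (ii), let $E$ be the local system of Proposition~\ref{prop:Y}. Let $E'=i_!E$ be the induced local system on $Z_0$, that is, its left Kan extension along $i$. The homotopy fiber of $i$ is $\Omega S^{2k+1}$, and its map to $Y$ is null because the fibration has a section. The underlying module of $E'$ is therefore $(\Omega S^{2k+1})_+\wedge E$. The unit $E\to i^*E'$ is a map of local systems on $Y$, and on underlying modules it is the inclusion of the base point. It has a retraction as a module map, so $E'$ detects all the required elements.

It remains to extend $E'$ over $Z$. For this it suffices that
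\[ \sigma^*:[V_2,\Aut E']\longrightarrow\pi_{2k}\Aut E' \]
be surjective. As in the proof of Proposition~\ref{prop:BAut}, this is the map $\pi_{2k}F(E',R\wedge E')\to\pi_{2k}F(E',E')$ induced by $\tau\wedge1$. By Lemma~\ref{lem:R}(iii), the module map $\tau\wedge1:R\wedge E'\to E'$ is surjective on homotopy groups. It therefore has a section, and $\sigma^*$ is surjective.
\end{proof}

\section{Undecidability of the vanishing problem}
\label{sec:main}

We now attach cells to $Z$ so that $d$ is killed exactly when a given element $w$ is zero. Every generator we adjoin has to be cancelled by exactly one relation, since otherwise the result would not be $K(n)$-acyclic. We begin with a presentation that achieves this.

Besides $w$ and $d$, take six generators $e_{ij}$, with $i\ne j$ in $\{1,2,3\}$, and five generators $f_1,\dots,f_5$. To the latter we assign, in this order, the \emph{positions}
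\[ (2,1),\quad(1,3),\quad(1,2),\quad(2,1),\quad(1,2). \]
Given $i\ne j$, let $l$ denote the third index. Consider the twelve relations
\begin{equation}
\label{eq:system}
\begin{aligned}
e_{23}&=[f_1,[w,f_2]],\\
e_{ij}&=[e_{il},e_{lj}] &&\text{for }(i,j)\ne(2,3),\\
f_s&=[[f_s,e_{jl}],e_{lj}] &&\text{for $f_s$ of position }(i,j),\\
d&=[f_3,f_4]-[f_5,e_{21}].
\end{aligned}
\end{equation}
Let $g_1,\dots,g_{12}$ be the list
\[ e_{23},\ e_{13},\ e_{21},\ e_{12},\ e_{31},\ e_{32},\ f_1,\dots,f_5,\ d, \]
and write the relations as $g_s=r_s$.

\begin{lemma}
\label{lem:system}
\begin{enumerate}
\item[(i)] Every monomial of $r_s$ has length at least $2$ and contains one of $w,g_1,\dots,g_{s-1}$.
\item[(ii)] Let $\cR$ be an associative ring, and let $\bar w,\bar d\in\cR$. Suppose that $\alpha\bar w\beta=1$ and $\bar d=d_1d_2-d_2d_1$ for some $\alpha,\beta,d_1,d_2\in\cR$. Then~(\ref{eq:system}) has a solution in the $3\times3$ matrices over $\cR$ with $w=\bar w\eps_{11}$ and $d=\bar d\eps_{11}$, where the $\eps_{ij}$ are the matrix units.
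\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is seen by inspection. For (ii), take $e_{ij}=\eps_{ij}$ and
\[ f_1=\alpha\eps_{21},\quad f_2=\beta\eps_{13},\quad f_3=d_1\eps_{12},\quad f_4=d_2\eps_{21},\quad f_5=d_2d_1\eps_{12}. \]
For distinct $i,j,l$ we have $[x\eps_{ij},y\eps_{jl}]=xy\,\eps_{il}$, which gives the second and third lines of~(\ref{eq:system}). The first line is
\[ [\alpha\eps_{21},\bar w\beta\eps_{13}]=\alpha\bar w\beta\,\eps_{23}=\eps_{23}. \]
The last line is
\[ (d_1d_2\,\eps_{11}-d_2d_1\,\eps_{22})-(d_2d_1\,\eps_{11}-d_2d_1\,\eps_{22})=\bar d\eps_{11}.\qedhere \]
\end{proof}

\begin{algorithm}
\label{alg:X}
Construction of the complex $X(u,u')$.\\
\emph{Input:} two words $u,u'$ in the letters $x_1,\dots,x_h$.\\
\emph{Steps:}
\begin{enumerate}
\item Start from $Z$ and its generator $y=q$. Reading $u$ from right to left, for each letter $x_i$ name the element $A_iy$, and let $y$ be the new generator. Do the same for $u'$, obtaining a generator $y'$. Name $y-y'$, and call the new generator $w$. Let $Z_1$ be the resulting space.
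\item Adjoin the eleven generators $e_{ij}$ and $f_s$, obtaining a space $X_0$.
\item For $s=1,\dots,12$, put $X_s=X_{s-1}/(g_s-r_s)$.
\end{enumerate}
\emph{Output:} a finite simplicial complex $X(u,u')$ homotopy equivalent to $X_{12}$.
\end{algorithm}

Let us explain why this is an algorithm. The spaces $Z$ and $\Sigma V_2$ do not depend on the input. We fix finite simplicial sets modeling them, chosen so that the generators of $Z$ are simplicial maps. Only finitely many Lie polynomials occur in the three steps, up to renaming their variables. For each of them we fix a finite simplicial set that models the corresponding operation on a wedge of copies of $\Sigma V_2$, and that contains this wedge and the new generator, if there is one. Each operation is then a pushout of finite simplicial sets along a fixed inclusion. At the end we subdivide to obtain a simplicial complex (see~\cite{CKMVW2}). In particular, the dimension of the output is bounded by a constant $D$ independent of $u$ and $u'$.

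By construction, $Z\to Z_1$ is a $W$-equivalence, and
\begin{equation}
\label{eq:w}
w=\langle u\rangle-\langle u'\rangle\quad\text{in }\cL(Z_1).
\end{equation}
We can now state and prove the main result.

\begin{theorem}
\label{thm:main}
Let $p$ be a prime, and let $n,c\ge1$. For all words $u,u'$, the complex $X=X(u,u')$ is finite and $c$-connected, has dimension at most $D$, and has type at least $n+1$. Moreover:
\begin{enumerate}
\item[(a)] If $[u]=[u']$, then $X$ is $W$-trivial, $v_n^{-1}\pi_*X=0$, and $\widetilde{K(n)}_*(\Omega X)=0$.
\item[(b)] If $[u]\ne[u']$, then the periodic homotopy group $\cL(X)$ is infinite and $K(n)_*(\Omega X)$ is infinite dimensional.
\end{enumerate}
Consequently, no algorithm decides whether a finite $c$-connected simplicial complex of dimension at most $D$ has trivial $v_n$-periodic homotopy groups, and no algorithm decides whether its loop space is $K(n)$-acyclic.
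\end{theorem}

\begin{proof}
Finiteness, connectivity and the dimension bound have already been observed. To determine the type, consider $K(i)$-homology for some $i\le n$, or homology with coefficients in $\Z[1/p]$. The space $W$ is acyclic for such a theory, hence so is the $W$-trivial space $Z_1/d$. Thus the twelve generators $g_s$ define a homology isomorphism $\bigvee\Sigma V_2\to X_0$. By Lemma~\ref{lem:system}(i), each $r_s$ is a sum of Whitehead products and is stably null. The $s$-th attaching map therefore acts in homology as $g_s$ precomposed with a power of $v$. Together, the twelve attaching maps induce an isomorphism, and $X$ is acyclic.

(a) Suppose that $[u]=[u']$. By Proposition~\ref{prop:Y}(i) and~(\ref{eq:w}), we have $w=0$ in $\cL(X_0)$. Let $X'_s=X_0/g_1/\cdots/g_s$. We claim that $P_WX_s\simeq P_WX'_s$ under $X_0$, for all $s$.

This is trivial for $s=0$. Suppose that it holds for $s-1$. The elements $w,g_1,\dots,g_{s-1}$ vanish in $\cL(P_WX'_{s-1})$, so $r_s$ vanishes there by Lemma~\ref{lem:system}(i). Thus $g_s-r_s$ and $g_s$ have the same value, and Lemma~\ref{lem:relation} gives the claim for $s$.

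Now $X'_{12}\simeq Z_1/d$, and $Z/d\to Z_1/d$ is a $W$-equivalence. By Proposition~\ref{prop:Z}(i), the space $X$ is $W$-trivial. Theorem~\ref{thm:Bou}(ii) gives $v_n^{-1}\pi_*X=0$. By Theorem~\ref{thm:Bou}(i), the space $\Omega X$ is $W'$-trivial. Since $W'$ is $K(n)$-acyclic, so is $\Omega X$.

(b) Suppose that $[u]\ne[u']$. Let $E$ be the local system of Proposition~\ref{prop:Z}(ii), extended over $Z_1$ by Corollary~\ref{cor:extend}. It detects $w$, say by means of $\iota$ and $\pi$. Let $U$ be the wedge of countably infinitely many sphere spectra of each integer dimension. Put $E'=E\wedge U$, with the action on the first factor. We verify the hypotheses of Lemma~\ref{lem:system}(ii) for the ring $\cR(E')$ and the elements $\bar w=\theta_{E'}(w)$ and $\bar d=\theta_{E'}(d)$.

First, $(\pi\wedge1)\,\bar w\,(\iota\wedge1)$ is the identity of $K(n)\wedge U$. The modules $K(n)\wedge U$ and $E'$ are equivalent, because the homotopy groups of both have countably infinite dimension in every degree. Composing $\pi\wedge1$ and $\iota\wedge1$ with such an equivalence and its inverse gives $\alpha$ and $\beta$ with $\alpha\bar w\beta=1$.

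Second, index the spheres of $U$ in each dimension by the monomials $1,z,z^2,\dots$. Multiplication by $z$ and differentiation $\partial$ define self-maps of $U$ with $\partial z-z\partial=1$. They induce self-maps of the local system $E'$, so they commute with $\bar d$. Hence
\[ \bar d=(\bar d\partial)z-z(\bar d\partial). \]

Let $E''=E'\oplus E'\oplus E'$, where the second and third summands carry the trivial action. Then $\cR(E'')$ is the ring of $3\times3$ matrices over $\cR(E')$, and $w$ and $d$ act as $\bar w\eps_{11}$ and $\bar d\eps_{11}$. By Lemma~\ref{lem:system}(ii) and Corollary~\ref{cor:extend}, the local system $E''$ extends over $X$.

Over $Z$, the local system $E$ is a summand of $E''$. So $E''$ detects $\langle u_1\rangle-\langle u_2\rangle$ for all words with $[u_1]\ne[u_2]$. Since $\cM$ is infinite, the image of $\theta_{E''}:\cL(X)\to\cR(E'')$ is infinite. This shows that $\cL(X)$ is infinite, and Lemma~\ref{lem:infinite} gives the statement on $\Omega X$.

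The last assertion follows from (a), (b) and Theorem~\ref{thm:Post}.
\end{proof}

\section{Consequences}
\label{sec:consequences}

Any property that holds in case (a) of Theorem~\ref{thm:main} and fails in case (b) is undecidable. In this section we record some examples.

\subsection{Loop spaces and spectral sequences}

By the $K(n)$-based Eilenberg--Moore spectral sequence of $X$ we mean that of the cosimplicial spectrum $K(n)\wedge(X^{\bullet})_+$, the cobar construction of the path fibration. We say that it \emph{converges} if the natural map from $K(n)\wedge(\Omega X)_+$ to the totalization is an equivalence. The Goodwillie tower of $X$ \emph{converges $v_n$-periodically} if $\Phi X$ is the limit of the spectra obtained by applying $\Phi$ to its stages. Such spaces are called $\Phi$-good in~\cite{BR}.

\begin{corollary}
\label{cor:list}
Each of the following properties is undecidable for finite $c$-connected simplicial complexes $X$ of dimension at most $D$:
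\begin{enumerate}
\item[(i)] the $v_n$-periodic homotopy groups of $X$ are finitely generated;
\item[(ii)] $K(n)_*(\Omega X)$ is finite dimensional;
\item[(iii)] the $K(n)$-based Eilenberg--Moore spectral sequence of $X$ converges;
\item[(iv)] the Goodwillie tower of $X$ converges $v_n$-periodically;
\item[(v)] $X$ is $W$-trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that each property holds for $X=X(u,u')$ exactly when $[u]=[u']$. This is clear for (ii). It holds for (i) because $\cL(X)$ is annihilated by $m$, so that it is finitely generated only if it is finite. For (v) we use Theorem~\ref{thm:Bou}(ii).

The space $X$ is always $K(n)$-acyclic, so the cosimplicial spectrum in (iii) is equivalent to the constant one with value $K(n)$. Convergence thus means that $\Omega X$ is $K(n)$-acyclic.

The layers of the Goodwillie tower are the infinite loop spaces of spectra built from smash powers of $X$ by colimits and desuspensions. Since $X$ has type at least $n+1$, they have trivial $v_n$-periodic homotopy groups. Convergence in (iv) thus means that $\Phi X$ is trivial.
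\end{proof}

\begin{corollary}
\label{cor:K}
There is an integer $D$ such that no algorithm decides whether the loop space of a finite simply connected simplicial complex of dimension at most $D$ has trivial reduced complex $K$-theory.
\end{corollary}

\begin{proof}
Take $n=1$ and any prime $p$. Complex $K$-theory with coefficients in $\Z/p$ is a sum of suspensions of $K(1)$. The complex $W'$ has $p$-power torsion homology and is $K(1)$-acyclic, so it is $K$-acyclic. In case (a) the space $\Omega X$ is $W'$-trivial, hence $K$-acyclic. In case (b) its reduced $K$-theory with coefficients in $\Z/p$ is nonzero, and therefore so is its reduced $K$-theory. Both arguments apply to $K$-homology and to $K$-cohomology.
\end{proof}

\begin{remark}
The undecidability is an unstable phenomenon. By Theorem~\ref{thm:Bou}(iii), the suspension of $X(u,u')$ is $W$-trivial for all $u$ and $u'$. Bousfield~\cite{Bou94} classified the nullification functors of finite $p$-torsion suspensions by type and connectivity. Corollary~\ref{cor:list}(v) shows that the order relation behind this classification becomes undecidable when the suspension hypothesis is dropped.
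\end{remark}

\subsection{Manifolds}

We finish with a periodic analogue of Novikov's theorem that spheres cannot be recognized. In contrast with that theorem, all the manifolds involved are highly connected.

\begin{corollary}
\label{cor:manifolds}
For all sufficiently large $\ell$, no algorithm decides whether the collapse map $M\to S^\ell$ of a closed $c$-connected PL manifold $M$ of dimension $\ell$ is a $v_n$-periodic equivalence.
\end{corollary}

\begin{proof}
Embed $X=X(u,u')$ linearly in $\mathbb R^\ell$, construct a regular neighborhood $N$, and let $M$ be the double of $N$. These steps are algorithmic. The subspace $N\simeq X$ is a retract of $M$. By general position the pair $(M,N)$ is $(\ell-D-1)$-connected, so $M$ is $c$-connected. Let $M^\circ$ be the complement of an open disc disjoint from $N$.

The quotient $M^\circ/N$ is $(\ell-D-1)$-connected and has dimension at most $\ell$. For large $\ell$ it is therefore a suspension, more highly connected than $W$. By Alexander duality it is stably equivalent to $\Sigma^\ell X^\vee$, so it has type at least $n+1$. By Theorem~\ref{thm:Bou}(iii) it is $W$-trivial.

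If $[u]=[u']$, then $N$ is $W$-trivial, and hence so is $M^\circ$. The collapse map $M\to M/M^\circ\simeq S^\ell$ is then a $W$-equivalence, and so a $v_n$-periodic equivalence by Theorem~\ref{thm:Bou}(ii). If $[u]\ne[u']$, then $\cL(N)$ is a nonzero summand of $\cL(M)$, and the collapse map sends it to zero.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that simple connectivity, which makes homotopy groups and loop space homology computable, does not make their periodic versions computable at any positive height. Neither higher connectivity nor a bound on the dimension helps. In particular, effective homology cannot be extended to an algorithm for the $K$-theory or the Morava $K$-theories of loop spaces. Any algorithm for these invariants, including one based on Adams--Novikov or Eilenberg--Moore spectral systems, must restrict the class of input spaces.

Our method leaves two questions open. First, we have made no attempt to estimate $D$, and we do not know the least dimension in which the problem becomes undecidable, even at height one. Second, the construction depends on Whitehead products and says nothing about spheres or finite spectra. Finite generation of the homotopy groups of the $K(n)$-local sphere has recently been announced~\cite{OpenAI}. It would be very interesting to know whether these groups, or the telescopic homotopy groups of a finite spectrum, can be computed by an algorithm.

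\begin{thebibliography}{99}

\bibitem{Adian} S.~I. Adian. Algorithmic unsolvability of problems of recognition of certain properties of groups. \emph{Dokl. Akad. Nauk SSSR} 103 (1955), 533--535.

\bibitem{Ang} V. Angeltveit. Uniqueness of Morava $K$-theory. \emph{Compos. Math.} 147 (2011), 633--648.

\bibitem{Anick} D.~J. Anick. Diophantine equations, Hilbert series, and undecidable spaces. \emph{Ann. of Math.} 122 (1985), 87--112.

\bibitem{Ark} M. Arkowitz. The generalized Whitehead product. \emph{Pacific J. Math.} 12 (1962), 7--23.

\bibitem{BR} M. Behrens and C. Rezk. Spectral algebra models of unstable $v_n$-periodic homotopy theory. In \emph{Bousfield Classes and Ohkawa's Theorem}, Springer, 2020.

\bibitem{Bokut} L.~A. Bokut'. Unsolvability of the word problem, and subalgebras of finitely presented Lie algebras. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 36 (1972), 1173--1219.

\bibitem{Bou94} A.~K. Bousfield. Localization and periodicity in unstable homotopy theory. \emph{J. Amer. Math. Soc.} 7 (1994), 831--873.

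\bibitem{Bou01} A.~K. Bousfield. On the telescopic homotopy theory of spaces. \emph{Trans. Amer. Math. Soc.} 353 (2001), 2391--2426.

\bibitem{Brown} E.~H. Brown, Jr. Finite computability of Postnikov complexes. \emph{Ann. of Math.} 65 (1957), 1--20.

\bibitem{Bur} R. Burklund. Multiplicative structures on Moore spectra. arXiv:2203.14787.

\bibitem{CKMVW1} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'inek and U. Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. \emph{SIAM J. Comput.} 43 (2014), 1728--1780.

\bibitem{CKMVW2} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'inek and U. Wagner. Extendability of continuous maps is undecidable. \emph{Discrete Comput. Geom.} 51 (2014), 24--66.

\bibitem{DF} E. Dror Farjoun. \emph{Cellular Spaces, Null Spaces and Homotopy Localization}. Lecture Notes in Math. 1622, Springer, 1996.

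\bibitem{FV} M. Filakovsk\'y and L. Vok\v{r}\'inek. Are two given maps homotopic? An algorithmic viewpoint. \emph{Found. Comput. Math.} 20 (2020), 311--330.

\bibitem{GR} A. Guidolin and A. Romero. Computing higher Leray--Serre spectral sequences of towers of fibrations. arXiv:1912.04848.

\bibitem{Heuts} G. Heuts. Lie algebras and $v_n$-periodic spaces. \emph{Ann. of Math.} 193 (2021), 223--301.

\bibitem{HS} M.~J. Hopkins and J.~H. Smith. Nilpotence and stable homotopy theory II. \emph{Ann. of Math.} 148 (1998), 1--49.

\bibitem{Kuhn} N.~J. Kuhn. A guide to telescopic functors. \emph{Homology Homotopy Appl.} 10 (2008), 291--319.

\bibitem{LS} L. Langsetmo and D. Stanley. Nondurable $K$-theory equivalence and Bousfield localization. \emph{$K$-Theory} 24 (2001), 397--410.

\bibitem{Markov} A.~A. Markov. On the impossibility of certain algorithms in the theory of associative systems. \emph{Dokl. Akad. Nauk SSSR} 55 (1947).

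\bibitem{Mat} B. Matschke. Successive spectral sequences. arXiv:1308.3187.

\bibitem{OpenAI} OpenAI. Finite generation for the $K(n)$-local sphere. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Post} E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{J. Symbolic Logic} 12 (1947), 1--11.

\bibitem{Rabin} M.~O. Rabin. Recursive unsolvability of group theoretic problems. \emph{Ann. of Math.} 67 (1958), 172--194.

\bibitem{RS02} J. Rubio and F. Sergeraert. Constructive algebraic topology. \emph{Bull. Sci. Math.} 126 (2002), 389--412.

\bibitem{Ser94} F. Sergeraert. The computability problem in algebraic topology. \emph{Adv. Math.} 104 (1994), 1--29.

\bibitem{VKF} I.~A. Volodin, V.~E. Kuznetsov and A.~T. Fomenko. The problem of discriminating algorithmically the standard three-dimensional sphere. \emph{Russian Math. Surveys} 29:5 (1974), 71--172.

\bibitem{Whi} G.~W. Whitehead. \emph{Elements of Homotopy Theory}. Springer, 1978.

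\end{thebibliography}

\end{document}
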